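\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bv}{\mathbf v}
\newcommand{\bfe}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

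\begin{document}
\title{An elementary proof of the Painlev\'e V transition for\\
Toeplitz determinants with an emerging singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Its, and Krasovsky proved that a Painlev\'e V transcendent governs the passage
from Szeg\H{o} to Fisher-Hartwig asymptotics when two branch points of a symbol meet on
the unit circle. We give a short proof of their theorem, for the full range of complex
parameters and uniformly through the transition, including the differential equation,
the connection formulae, and the absence of poles for positive symbols. It uses neither a
Riemann-Hilbert problem nor the Fisher-Hartwig theorem. An integration by parts removes
the analytic factor of the symbol, and two exact formulas then give the asymptotics of
the remaining determinant.
\end{abstract}

\section{Introduction}
For an integrable function $f$ on the unit circle, let
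\begin{equation}
D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1},\qquad
f_j=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})e^{-ij\theta}d\theta .
\end{equation}
When $\ln f$ is analytic near the circle, Szeg\H{o}'s strong limit theorem states that, as
$n\to\infty$,
\begin{equation}\label{Sz}
D_n(f)=e^{n(\ln f)_0}E(f)(1+o(1)),\qquad
E(f)=\exp\sum_{k=1}^\infty k(\ln f)_k(\ln f)_{-k}.
\end{equation}
The subject of this paper is the family of symbols
\begin{equation}\label{symbol}
f(z)=e^{at}g(z;t)e^{V(z)},\qquad g(z;t)=(1-e^{-t}z)^a(1-e^{-t}/z)^b,\qquad \Re t>0,
\end{equation}
where $V(z)=\sum_k V_kz^k$ is analytic near the circle, and
\begin{equation}\label{ab}
a=\al+\bt,\qquad b=\al-\bt,\qquad \Re\al>-\tfrac12,\qquad a,b\ne-1,-2,\dots
\end{equation}
These conditions are in force throughout. Note that $ab=\al^2-\bt^2$ and
$E(g)=(1-e^{-2t})^{-ab}$.

For fixed $t$, formula (\ref{Sz}) applies. At $t=0$ the branch points $e^{\pm t}$ merge into
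a Fisher-Hartwig singularity, and $E(f)$ gives way to a multiple of $n^{ab}$
(see \cite{Ehr}). Claeys, Its, and Krasovsky \cite{CIK} found an expansion of $D_n(f)$
which is uniform in $t$ and joins the two regimes. They proved it by a steepest descent
analysis of the Riemann-Hilbert problem for orthogonal polynomials. The local parametrix
solves a Painlev\'e V problem, which needs two further steepest descent analyses, a Lax
pair, and a vanishing lemma. The Fisher-Hartwig theorem supplies the constant of
integration.

Our purpose is to prove the same result by elementary means. There are two main
observations. First, an integration by parts shows that, apart from an explicit factor, the
effect of $V$ on the determinant is $n$ times smaller than whatever bound is already known
for the determinant. A crude bound therefore improves itself until it is sharp, also for
complex symbols, and the problem is reduced to $V=0$. Second, for $V=0$ column operations
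turn the Toeplitz matrix into a Vandermonde matrix plus an explicit perturbation, which is
small uniformly in $n$ when $nt$ is small. The remaining values of $nt$ are covered by the
Borodin-Okounkov identity.

\subsection{The Ising model and earlier work}
For $\al=0$, $\bt=-1/2$, the determinant $D_n(g)$ is the diagonal correlation of two spins
in the planar Ising model below the critical temperature. Its limit with $nt$ fixed was
expressed through a Painlev\'e function by Wu, McCoy, Tracy, and Barouch \cite{WMTB}. For
the general uniform result we know only the proof in \cite{CIK}, but several of our tools
have been used on neighboring questions.

The identity of Geronimo and Case \cite{GC} and Borodin and Okounkov \cite{BO} was applied
to the symbol $g$ already in \cite{BO}. The work closest to ours is that of Basor and Widom
\cite{BW2}, who let $t\to0$ in this identity at fixed $n$, for $|\Re\al|,|\Re\bt|<1/2$, in
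order to compare Toeplitz with Wiener-Hopf determinants. The limit taken in Section
\ref{sec:away} is a form of the passage from the hypergeometric to the Whittaker kernel
due to Borodin and Olshanski \cite{BOl}. The link between the latter kernel and
Painlev\'e V is known, see \cite{BD}, and the asymptotics of its determinant are discussed by
Lisovyy \cite{Li}. Our derivation of the equation adapts the method of Tracy and Widom
\cite{TW} and the Zakharov-Shabat calculus for products of Hankel operators
\cite{Kr,Bo}. The matrix of Cauchy type in Lemma \ref{lem:exact} resembles those of
Gavrylenko and Lisovyy \cite{GL}.

The integration by parts, or loop equation, is the infinitesimal version of the change of
variables in Johansson's proof \cite{Jo} of (\ref{Sz}). Bourgade and Falconet \cite{BF}
used loop equations for positive Fisher-Hartwig weights, and improving a priori bounds by
loop equations is a familiar device for $\bt$-ensembles \cite{BG}. Here we apply it to
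unnormalized complex integrals, and we recognize the singular term of the equation as a
derivative in $t$, which Cauchy's estimate controls.

\subsection{Statement of results}
The differential equation that appears is the $\si$-form of Painlev\'e V,
\begin{equation}\label{PV}
(x\si'')^2=\left(\si-x\si'+2(\si')^2+2\al\si'\right)^2
-4(\si')^2(\si'+\al+\bt)(\si'+\al-\bt).
\end{equation}
With $G$ denoting Barnes' function, put $\cG=G(1+a)G(1+b)/G(1+2\al)$, which is not zero.
For $2\al\notin\mathbb Z$, put
\begin{equation}\label{kappa}
\kappa=\frac{\Ga(1+a)\Ga(1+b)}{\Ga(1-a)\Ga(1-b)}\,
\frac{\Ga(1-2\al)}{(1+2\al)\Ga(1+2\al)^2},\qquad
\kappa_1=\frac{ab\,\kappa}{2\al(1+2\al)}.
\end{equation}
Errors near $x=0$ will be measured by
\[
\omega(x)=|x|+|\kappa x^{1+2\al}|\quad(2\al\notin\mathbb Z),\qquad
\omega(x)=|x|+|x^{1+2\al}\ln x|\quad(2\al\in\mathbb Z).
\]
The next two statements are Theorems 1.1 and 1.4 of \cite{CIK}, with the corrections
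explained in Remark \ref{rem:sign}.

\begin{theorem}\label{thm1}
Let $\al>-\frac12$ be real and $\bt\in i\mathbb R$. There is $t_0>0$ such that, as
$n\to\infty$, uniformly for $0<t<t_0$,
\begin{multline}\label{main}
\ln D_n(f)=nV_0+ant+\sum_{k=1}^\infty k\Big[V_k-a\frac{e^{-kt}}k\Big]
\Big[V_{-k}-b\frac{e^{-kt}}k\Big]\\
+\ln\cG+\Omega(2nt)+o(1),
\end{multline}
where
\begin{equation}\label{Omega}
\Omega(x)=\int_0^x\frac{\si(y)-ab}{y}\,dy+ab\ln x .
\end{equation}
Here $\si$ is a solution of (\ref{PV}), real analytic on $(0,+\infty)$, such that
\begin{equation}\label{sigmaas}
\si(x)=\begin{cases}
ab-\dfrac{ab}{2\al}\,\dfrac{x-\kappa x^{1+2\al}}{1+\kappa_1x^{1+2\al}}+\bigO(x\omega(x)),
& x\to0,\quad 2\al\notin\mathbb Z,\\[2ex]
ab+\bigO(\omega(x)),& x\to0,\quad 2\al\in\mathbb Z,\\[1ex]
\dfrac{x^{2\al-1}e^{-x}}{\Ga(a)\Ga(b)}\,(1+\bigO(1/x)),& x\to\infty.
\end{cases}
\end{equation}
\end{theorem}

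For $0<\de<\pi/2$, let $s_\de=\{x\ne0:|\arg x|\le\pi/2-\de\}$.

\begin{theorem}\label{thm2}
Let $\al,\bt\in\mathbb C$ satisfy (\ref{ab}). Equation (\ref{PV}) has a solution $\si$,
meromorphic for $\Re x>0$, with the following properties in every sector $s_\de$. It has
finitely many poles $x_1,\dots,x_\ell$ there and satisfies (\ref{sigmaas}). For some
$t_0>0$, the expansion (\ref{main}) is uniform for $t\in s_\de$, $|t|<t_0$, provided
the distance from $2nt$ to $\{x_1,\dots,x_\ell\}$ is bounded below. The integral in
(\ref{Omega}) is taken along a path in $s_\de$ that avoids the poles.
\end{theorem}

As usual, (\ref{main}) holds for a suitable branch of $\ln D_n(f)$.

\begin{remark}\label{rem:sign}
In the arXiv text of \cite{CIK}, the term following $ab$ in the first line of
(\ref{sigmaas}), and the whole third line, have the opposite sign. The signs can be tested
on $a=1$, $b>0$. The Toeplitz matrix then has Hessenberg form, and
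$D_n(g)=\sum_{k=0}^n(b)_ke^{-2kt}/k!$. So (\ref{main}) forces
$\si(x)=x^be^{-x}/\int_0^xy^{b-1}e^{-y}dy$, which behaves like $b-bx/(1+b)$ at zero and like
$+x^be^{-x}/\Ga(b)$ at infinity. Also, the denominator $1+\kappa_1x^{1+2\al}$ is absent in
\cite{CIK}. It can be dropped if $\Re\al\ge0$, but for $\Re\al<0$ it produces a term of order
$x^{2+4\al}$, which in general exceeds the error.
\end{remark}

\begin{remark}
Letting $t\to0$ at fixed $n$ in (\ref{main}) gives the Fisher-Hartwig theorem for one
singularity and analytic $V$. In our approach it is a corollary.
\end{remark}

\subsection{The Painlev\'e V Fredholm determinant}
We now define $\si$. For $\Re y>0$, let
\begin{equation}\label{h}
h(y)=\frac{y^{a-1}e^{-y/2}}{2\pi i}\int_\cH\Big(1-\frac\lb y\Big)^b\lb^{-a}e^\lb d\lb,
\end{equation}
where $\cH$ is Hankel's loop, running counterclockwise around $(-\infty,0]$ at a constant
distance smaller than $\Re y$. A tilde will always indicate that $a$ and $b$ are
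interchanged, that is, $\bt\to-\bt$. For $\Re x>0$, let $H$ be the operator on
$L^2(0,\infty)$ with kernel $x\,h(x(1+u+v))$, and set
\begin{equation}\label{tau}
\tau(x)=\det(I-H\wt H),\qquad \si(x)=x\,\tau'(x)/\tau(x).
\end{equation}
By (\ref{has}) below, $H$ and $\wt H$ are Hilbert-Schmidt operators depending analytically
on $x$, so $\tau$ is analytic.

\begin{theorem}\label{thm3}
Assume (\ref{ab}).
\begin{itemize}
\item[(i)] In each sector $s_\de$, we have $\tau(x)\to1$ as $x\to\infty$, and
$\tau(x)=\cG x^{ab}(1+\bigO(\omega(x)))$ as $x\to0$. In particular, $\tau$ has finitely many
zeros in $s_\de$.
\item[(ii)] The function $\si$ satisfies (\ref{sigmaas}) in $s_\de$.
\item[(iii)] The function $\si$ solves (\ref{PV}).
\item[(iv)] If $\al\in\mathbb R$ and $\bt\in i\mathbb R$, then $\tau(x)>0$ for all $x>0$.
\end{itemize}
\end{theorem}

By (i), $\tau=\cG e^{\Omega}$, so that (\ref{main}) is the statement
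\begin{equation}\label{main2}
D_n(f)=e^{nV_0+ant}E(f)\,\tau(2nt)\,(1+o(1)).
\end{equation}

\subsubsection*{Outline of the paper}
Section \ref{sec:loop} contains the differential identity that removes $V$. Section
\ref{sec:pure} treats $V=0$. Theorem \ref{thm3} is proved in Section \ref{sec:PV}, and
(\ref{main2}) in Section \ref{sec:final}. The results on Toeplitz determinants that we quote
are (\ref{Sz}), Heine's formula (\ref{Heine}), and the identity (\ref{BO}). We also use
standard properties of Fredholm determinants \cite{Si} and of the gamma, Barnes, and Gauss
hypergeometric functions \cite{DLMF}.

\medskip
Powers have their principal values, and $(s)_k=s(s+1)\cdots(s+k-1)$. The letters $c,C$
denote positive constants that do not depend on $n$ or $t$. Whenever $n$ and $t$ are
present, $x=2nt$.

\section{Loop equation and a differential identity for the Toeplitz determinants}
\label{sec:loop}
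With $z_j=e^{i\theta_j}$, Heine's formula reads
\begin{equation}\label{Heine}
D_n(f)=\langle1\rangle_f,\qquad
\langle F\rangle_f=\frac1{n!}\int_{[0,2\pi]^n}F\prod_{j<k}|z_j-z_k|^2
\prod_{j=1}^nf(z_j)\frac{d\theta_j}{2\pi}.
\end{equation}
The bracket is not normalized, so it does not matter whether $D_n(f)$ vanishes. We write
$S_k=\sum_jz_j^k$.

Let $V$ be analytic in an annulus containing the unit circle and the points $e^{\pm t}$,
with $V_0=0$. Consider the symbols $F_s=ge^{sV}$, $0\le s\le1$. Set
\[
X(z)=X_0+\sum_{k\ge1}(V_kz^k-V_{-k}z^{-k}),
\]
where the constant $X_0$ is chosen so that $X(e^t)=-X(e^{-t})$, and call this common value
$\mu$. Then the function
\begin{equation}\label{U}
U(z)=szV'(z)X(z)-az\,\frac{X(z)-\mu}{e^t-z}+be^{-t}\,\frac{X(z)+\mu}{z-e^{-t}}
\end{equation}
has no poles at $e^{\pm t}$ and is analytic in the whole annulus.

\begin{proposition}\label{prop:loop}
With all brackets taken for the symbol $F_s$,
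\begin{multline}\label{diffid}
nE(F_s)\frac{\partial}{\partial s}\frac{D_n(F_s)}{E(F_s)}
=\mu\frac{\partial}{\partial t}D_n(F_s)-\sum_{k\ne0}U_k\langle S_k\rangle\\
-\sum_{k,l\ge1}\big(V_{k+l}\langle S_kS_l\rangle+V_{-k-l}\langle S_{-k}S_{-l}\rangle\big).
\end{multline}
\end{proposition}

\begin{proof}
Multiply the density in (\ref{Heine}) by $X(z_j)$, apply $z_j\partial/\partial z_j$, integrate,
and sum over $j$. The result is zero. Since $|z-w|^2=-(z-w)^2/(zw)$ on the circle, this
gives
\begin{equation}\label{loop}
\Big\langle\frac12\sum_{j,k}\frac{z_j+z_k}{z_j-z_k}\big(X(z_j)-X(z_k)\big)
+\sum_jX(z_j)\,z_j(\ln F_s)'(z_j)\Big\rangle=0,
\end{equation}
where the terms $j=k$ are understood as limits. The first expression in the bracket is
linear in $X$ and vanishes for constant $X$. For $X=z^{\pm m}$, $m\ge1$, it equals
$\pm(nS_{\pm m}+\sum_{k=1}^{m-1}S_{\pm k}S_{\pm(m-k)})$. Its contribution to (\ref{loop}) is
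therefore $n\partial_sD_n(F_s)$ plus the last sum in (\ref{diffid}).

For the second expression, note that
\[
z(\ln F_s)'=szV'-\frac{az}{e^t-z}+\frac{be^{-t}}{z-e^{-t}},\qquad
\partial_t\ln F_s=\frac{az}{e^t-z}+\frac{be^{-t}}{z-e^{-t}}.
\]
Hence $Xz(\ln F_s)'=U-\mu\,\partial_t\ln F_s$, and the contribution is
$nU_0D_n(F_s)+\sum_{k\ne0}U_k\langle S_k\rangle-\mu\,\partial_tD_n(F_s)$. Finally,
$\partial_t\ln F_s$ has mean zero, so
\[
U_0=\big(Xz(\ln F_s)'\big)_0=-\sum_{k\ge1}k\big(V_{-k}(\ln F_s)_k+V_k(\ln F_s)_{-k}\big)
=-\partial_s\ln E(F_s).\qedhere
\]
\end{proof}

We will also need a classical inequality. If $W$ is real valued and analytic on the circle,
and $W_0=0$, then
\begin{equation}\label{mono}
0<D_n(e^W)\le D_{n+1}(e^W)\le\exp\sum_{k\ge1}k|W_k|^2 .
\end{equation}
Indeed, the ratio $D_{n+1}/D_n$ of Gram determinants is the least value of the mean of
$|P|^2e^W$ over monic polynomials $P$ of degree $n$. By Jensen's inequality it is at least
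$1$, since $\ln|P|$ has nonnegative mean. The last bound then follows from (\ref{Sz}).

\section{Asymptotic analysis of the determinant for $V=0$}\label{sec:pure}

\subsection{Away from $x=0$}\label{sec:away}
Fix $\ep>0$. For $y\in s_\de$, $|y|\ge\ep$, we can use in (\ref{h}) a single loop $\cH$, at
distance $\frac12\ep\sin\de$ from the cut. On it, $c\le|1-\lb/y|\le C|\lb|$ and
$(1-\lb/y)^b=1+\bigO(|\lb|^C/|y|)$. Hankel's formula for $1/\Ga$ gives
\begin{equation}\label{has}
h(y)=\frac{y^{a-1}e^{-y/2}}{\Ga(a)}\,(1+\bigO(1/y)),\qquad y\in s_\de,\quad|y|\ge\ep .
\end{equation}
(If $a=0$, then $h\equiv0$.) As $\de$ and $\ep$ are arbitrary, Cauchy's estimate shows that
$h$ and each of its derivatives is $\bigO(e^{-c|y|})$ in such a region.

\begin{proposition}\label{prop:away}
As $n\to\infty$, uniformly for $t\in s_\de$, $|t|<1$, $|x|\ge\ep$,
\[
D_n(g)=E(g)\big(\tau(x)+\bigO(1/n)\big).
\]
\end{proposition}

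\begin{proof}
The Borodin-Okounkov identity (\cite{GC,BO}; see \cite{BW1} for a short proof) says the
following. If $\ln F$ is analytic near the circle with mean zero, and
$F_\pm=\exp\sum_{k\ge1}(\ln F)_{\pm k}z^{\pm k}$, then, on $\ell^2(\{0,1,\dots\})$,
\begin{equation}\label{BO}
D_n(F)=E(F)\det(I-K),\qquad
K_{jk}=\sum_{l\ge0}\Big(\frac{F_-}{F_+}\Big)_{n+1+j+l}\Big(\frac{F_+}{F_-}\Big)_{-n-1-l-k}.
\end{equation}
For $F=g$ we can write $K=A\wt A$, where
\[
A_{jk}=(2t)^{a-b}\phi_{n+1+j+k},\qquad \phi(z)=(1-e^{-t}/z)^b(1-e^{-t}z)^{-a}.
\]
Let $m>n$ with $n$ large, and $y=2mt$. In the contour integral for $\phi_m$, expand the unit
circle to a loop around the cut $e^t[1,\infty)$ and substitute $z=e^{t-\lb/m}$. With
$L(w)=\ln((1-e^{-w})/w)$, we get
\[
(2t)^{a-b-1}\phi_m=\frac{y^{a-1}e^{-y/2}}{2\pi i}\int_\cH\Big(1-\frac\lb y\Big)^b
\lb^{-a}e^\lb\,e^{bL(2t-\lb/m)-aL(\lb/m)}d\lb .
\]
In the strip $|\Im w|\le\pi$ we have $|L(w)|\le C|w|$. As $1/m\le2|t|/\ep$, the last factor of
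the integrand is $1+\bigO(|t\lb|e^{C|\lb|/m})$. Therefore
\begin{equation}\label{phim}
(2t)^{a-b-1}\phi_m=h(y)+\bigO(|t|e^{-c|y|}).
\end{equation}

Identify $\ell^2$ with the functions in $L^2(0,\infty)$ that are constant on the intervals
$[j/n,(j+1)/n)$. Then $A$ has the kernel $n(2t)^{a-b}\phi_m$ with
$m=n+1+\lfloor nu\rfloor+\lfloor nv\rfloor$, and $|m/n-(1+u+v)|\le1/n$. By (\ref{phim}) and the
bound on $h'$, this kernel differs from that of $H$ by
$\bigO(n^{-1}|x|^2e^{-c|x|(1+u+v)})$. So the Hilbert-Schmidt norms satisfy
$\|A-H\|_2=\bigO(1/n)$ and $\|H\|_2=\bigO(1)$, and likewise with tildes. Hence
$A\wt A-H\wt H$ is $\bigO(1/n)$ in trace norm. The determinant is Lipschitz on bounded sets
in this norm, and the claim follows.
\end{proof}

\subsection{An exact formula near $x=0$}
Let $t\in s_\de$ be so small that $\eta_0=e^{2t}-1$ lies in $s_{\de/2}$. Define
\[
\Lambda(s)=\frac{\Ga(1+s+b)}{\Ga(1+s)},\qquad
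M(\nu)=\frac{\Ga(1-\nu)\Ga(\nu-a)}{\Ga(1-a)}\Lambda(a-\nu),
\]
and
\begin{equation}\label{dn}
d_n=\prod_{j=0}^{n-1}\frac{j!\,\Lambda(a+j)}{\Ga(1+b+j)}
=\cG\,\frac{G(n+1)G(n+1+2\al)}{G(n+1+a)G(n+1+b)}=\cG n^{ab}(1+o(1)).
\end{equation}
The last step is Stirling's formula for $G$. The number $d_n$ is the known value \cite{BS}
of $D_n(g)$ at $t=0$; it will come out of the computation.

If $a$ is not a positive integer, then by (\ref{ab}) there is an upward contour $\Sigma$ in
$\Re\nu>0$, vertical outside a bounded set, which has the points $a,a-1,\dots$ on its left
and the points
\begin{equation}\label{poles}
1,2,3,\dots\qquad\text{and}\qquad 1+2\al,\ 2+2\al,\dots
\end{equation}
on its right. If $a$ is a positive integer, we agree that
\begin{equation}\label{conv}
\frac1{2\pi i}\int_\Sigma M(\nu)F(\nu)d\nu\quad\text{stands for}\quad
\sum_{\nu=1}^a\binom{a-1}{\nu-1}\Lambda(a-\nu)F(\nu).
\end{equation}

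\begin{lemma}\label{lem:exact}
We have $D_n(g)=e^{-ax}d_n\det(I+B)$, where, for $0\le j,k<n$,
\begin{align}
&B_{jk}=\frac{(-1)^j}{\Lambda(a+j)}\binom{n-1}{j}\,I_{jk}\,
\frac{(a)_{k+1}}{k!}(-\eta_0)^k,\label{B}\\
&I_{jk}=\frac1{2\pi i}\int_\Sigma M(\nu)\frac{\Ga(n+\nu)}{\Ga(n)\Ga(\nu)}
\frac{\eta_0^\nu\,d\nu}{(\nu+j)(\nu+k)}.\label{I}
\end{align}
\end{lemma}

\begin{proof}
To a power series $F=\sum F_mz^m$ attach the vector $\bv(F)\in\mathbb C^n$ of the coefficients of
$z^0,\dots,z^{n-1}$ in $F(z)(1-1/z)^b$, that is,
$\bv(F)_j=\sum_{m\ge0}F_{j+m}(-b)_m/m!$. The matrix $(e^{-(j-k)t}g_{j-k})$ has determinant
$D_n(g)$, and its $k$th column is $\bv(z^k(1-e^{-2t}z)^a)$. Put $\zeta=1-z$, so that
$1-e^{-2t}z=e^{-2t}(\zeta+\eta_0)$, and let
\[
\pi_k(\zeta,\eta)=\sum_{i=0}^k\frac{(a)_i}{i!}(-\eta)^i\zeta^{k-i}.
\]
This is a polynomial in $z$ with leading term $(-z)^k$. Column operations give
\begin{equation}\label{cols}
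D_n(g)=(-1)^{n(n-1)/2}e^{-ax}
\det\Big[\bv\big((\zeta+\eta_0)^a\pi_k(\zeta,\eta_0)\big)\Big]_{k=0}^{n-1}.
\end{equation}
The reason for this choice is that the derivative in $\eta$ telescopes:
\[
\frac{\partial}{\partial\eta}\big[(\zeta+\eta)^a\pi_k(\zeta,\eta)\big]
=\frac{(a)_{k+1}}{k!}(-\eta)^k(\zeta+\eta)^{a-1}.
\]
For $\eta$ on the segment $[0,\eta_0]$ we have $|1+\eta|\ge1$. So the terms of the series for
$\bv((\zeta+\eta)^a\pi_k)$ are $\bigO(m^{-2-2\Re\al})$ uniformly in $\eta$, and the sum is
continuous at $\eta=0$. Thus the $k$th column in (\ref{cols}) equals
\begin{equation}\label{col}
\bv(\zeta^{a+k})+\frac{(a)_{k+1}}{k!}\int_0^{\eta_0}(-\eta)^k\,
\bv\big((\zeta+\eta)^{a-1}\big)d\eta .
\end{equation}

By the definition of $\bv$ and Pfaff's transformation \cite[15.8.1]{DLMF},
\begin{align}
\bv\big((\zeta+\eta)^s\big)_j
&=\frac{(-s)_j}{j!}(1+\eta)^{s-j}\,{}_2F_1\Big(j-s,-b;j+1;\frac1{1+\eta}\Big)\label{F1}\\
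&=\frac{(-s)_j}{j!}\,\eta^{s-j}\,{}_2F_1\Big(j-s,j+1+b;j+1;-\frac1\eta\Big).\label{F2}
\end{align}
At $\eta=0$, Gauss's sum evaluates (\ref{F1}) if $\Re(s+b)>-1$ or if $s=0,1,2,\dots$:
\begin{equation}\label{Gauss}
\bv(\zeta^s)=\Lambda(s)\bfe(s),\qquad \bfe(s)_j=\frac{(-s)_j}{\Ga(1+b+j)}.
\end{equation}
In (\ref{F2}) with $s=a-1$ we use Barnes' integral \cite[15.6.6]{DLMF},
\[
\frac{\Ga(a_1)\Ga(a_2)}{\Ga(a_3)}\,{}_2F_1\Big(a_1,a_2;a_3;-\frac1\eta\Big)
=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\Ga(a_1+w)\Ga(a_2+w)\Ga(-w)}{\Ga(a_3+w)}\eta^{-w}dw,
\]
whose contour separates the poles of $\Ga(-w)$ from the others. With $w=a-j-\nu$ this gives
\begin{equation}\label{MB}
\bv\big((\zeta+\eta)^{a-1}\big)=\frac1{2\pi i}\int_\Sigma M(\nu)\,\bfe(a-\nu)\,\eta^{\nu-1}d\nu .
\end{equation}
In the case (\ref{conv}), formula (\ref{MB}) follows instead from the binomial theorem and
(\ref{Gauss}).

The component $\bfe(s)_j$ is a polynomial in $s$ of degree $j<n$. Lagrange interpolation at
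the points $a,\dots,a+n-1$ therefore yields
\[
\bfe(a-\nu)=\frac{\Ga(n+\nu)}{\Ga(n)\Ga(\nu)}\sum_{j=0}^{n-1}\binom{n-1}j
\frac{(-1)^j}{\nu+j}\,\bfe(a+j).
\]
Insert this into (\ref{MB}) and integrate in $\eta$, which is allowed since $\Re\nu\ge c$ on
$\Sigma$. The column (\ref{col}) becomes $\sum_j(\de_{jk}+B_{jk})\Lambda(a+j)\bfe(a+j)$. It
remains to note that, by Vandermonde's formula,
$\det[\bfe(a+k)]_{k=0}^{n-1}=\prod_{j<n}(-1)^jj!/\Ga(1+b+j)$.
\end{proof}

\begin{proposition}\label{prop:near}
As $x\to0$ in $s_\de$, uniformly for $n\ge1$, we have $D_n(g)=d_n(1+\bigO(\omega(x)))$. If
$2\al\notin\mathbb Z$, then more precisely
\begin{equation}\label{near}
\frac{D_n(g)}{d_n}=1-\frac{ab}{2\al}\,x
+\kappa_1\frac{\Ga(n+1+2\al)}{\Ga(n)n^{1+2\al}}\,x^{1+2\al}+\bigO(x\omega(x)).
\end{equation}
\end{proposition}

\begin{proof}
All estimates below are uniform in $j,k,n$. We have $n\eta_0=x(1+\bigO(x))$, and
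$\Ga(n+\nu)/(\Ga(n)n^\nu)$ is bounded on compact subsets of $\Re\nu>0$. Move $\Sigma$ in
(\ref{I}) to the right, onto a fixed line $\Re\nu=R>2$ free of poles. On this line,
\[
|\Ga(n+\nu)|\le\Ga(n+R),\qquad
\Big|\frac{M(\nu)}{\Ga(\nu)}\Big|\le C|\nu|^Ce^{-\frac\pi2|\Im\nu|},\qquad
|\eta_0^\nu|\le|\eta_0|^Re^{\frac{\pi-\de}2|\Im\nu|},
\]
so the integral is $\bigO(x^2)$. We have crossed finitely many of the points (\ref{poles}). A
simple pole $\nu$ contributes $\bigO(x^\nu)$. A double pole contributes $\bigO(x^\nu\ln x)$, and
occurs only if $2\al\in\mathbb Z$ and $\nu\ge1+2\al$. In the case (\ref{conv}) there are just the
terms $\bigO(x^\nu)$, $\nu=1,\dots,a$. If $\kappa=0$, then either we are in that case, or $b$ is
a positive integer, $\Lambda$ is a polynomial, and the second series in (\ref{poles}) is
absent. In all cases $I_{jk}=\bigO(\omega(x))$.

The factors $1/\Lambda(a+j)$ and $(a)_{k+1}/k!$ grow at most polynomially, so
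\[
|n^{k-j}B_{jk}|\le C\omega(x)\,\frac{2^j}{j!}\,|3x|^k .
\]
The matrix on the left is similar to $B$, and its $k$th column has Euclidean norm
$r_k\le C\omega(x)|3x|^k$. Expand the determinant in principal minors. By Hadamard's
inequality, those that involve an index $k\ge1$ add up to at most
$(1+r_0)(\prod_{k\ge1}(1+r_k)-1)$. Hence
\[
\det(I+B)=1+B_{00}+\bigO(x\omega(x)),\qquad B_{00}=\frac{a\Ga(1+a)}{\Ga(1+2\al)}I_{00},
\]
which proves the first claim. If $2\al\notin\mathbb Z$, then
\[
-\Res_{\nu=1}M=\Lambda(a-1)=\frac{\Ga(2\al)}{\Ga(a)},\qquad
-\Res_{\nu=1+2\al}M=\frac{\Ga(-2\al)\Ga(1+b)}{\Ga(1-a)\Ga(-b)},
\]
and these are also the coefficients in the case (\ref{conv}), where the second one is zero.
All other terms of $I_{00}$ are $\bigO(x\omega(x))$, so
\[
B_{00}=\frac{a^2}{2\al}\,n\eta_0+\kappa_1\frac{\Ga(n+1+2\al)}{\Ga(n)}\,\eta_0^{1+2\al}
+\bigO(x\omega(x)).
\]
Multiplying $1+B_{00}$ by $e^{-ax}$ and using $a^2/(2\al)-a=-ab/(2\al)$, we obtain (\ref{near}).
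\end{proof}

\section{The Fredholm determinant and the fifth Painlev\'e equation}\label{sec:PV}
In this section we prove Theorem \ref{thm3}. Since $\de$ is arbitrary, asymptotic formulas in
$s_\de$ can be differentiated by Cauchy's estimate. We use discs of radius $1$ near infinity
and of radius $c|x|$ near zero.

\subsection{Asymptotics for $\tau$ and $\si$ as $x\to\infty$}
If $ab=0$, then $\tau\equiv1$. Otherwise, (\ref{has}) gives
$\|H\|_2\|\wt H\|_2=\bigO(x^{2\al-2}e^{-x})$ and
\[
\tr H\wt H=x^2\int_0^\infty s\,h(x+xs)\wt h(x+xs)\,ds
=\frac{x^{2\al-2}e^{-x}}{\Ga(a)\Ga(b)}\,(1+\bigO(1/x)).
\]
Since $\ln\tau=-\tr H\wt H+\bigO(\|H\|_2^2\|\wt H\|_2^2)$, we have $\tau\to1$. Differentiation
gives the third line of (\ref{sigmaas}).

\subsection{Asymptotics for $\tau$ and $\si$ as $x\to0$}
Fix a small $x\in s_\de$, put $t=x/(2n)$, and let $n\to\infty$. By (\ref{dn}),
$d_n/E(g)\to\cG x^{ab}$. Propositions \ref{prop:away} and \ref{prop:near} show that
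$T(x)=\tau(x)/(\cG x^{ab})$ is $1+\bigO(\omega(x))$, and that
\[
T(x)=1-\frac{ab}{2\al}\,x+\kappa_1x^{1+2\al}+\bigO(x\omega(x)),\qquad 2\al\notin\mathbb Z.
\]
As $\si=ab+xT'/T$, the first two lines of (\ref{sigmaas}) follow. This proves (i) and (ii).

\subsection{Differential system}
By analytic continuation, it is enough to prove (\ref{PV}) for large positive $x$. For $y>0$
we have $h(y)=\frac1{2\pi i}\int(1-\lb)^b\lb^{-a}e^{y(\lb-1/2)}d\lb$, over a Hankel loop. The
integral of the $\lb$-derivative of $(1-\lb)^{1+b}\lb^{1-a}e^{y(\lb-1/2)}$ vanishes, which means
that
\begin{equation}\label{hode}
y(h''-h/4)+(2-2\bt)h'+\al h=0 .
\end{equation}

After rescaling $u$ and $v$, the kernel of $H$ is $h(x+u+v)$. For large $x$ the norms of $H$
and $\wt H$ are small, so the system
\begin{equation}\label{March}
\psi=h(x+\cdot)+H\chi,\qquad \chi=\wt H\psi
\end{equation}
has a unique solution $\psi(u;x)$, $\chi(u;x)$ in $L^2(0,\infty)$. By the Neumann series, these
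functions are smooth, and they and all their derivatives are $\bigO(e^{-c(x+u)})$. Put
\[
p=\psi(0;x),\qquad q=\wt\psi(0;x),\qquad w=\tau'/\tau=\si/x .
\]
The $x$-derivative of $H\wt H$ has the rank one kernel $-h(x+u)\wt h(x+v)$. Hence
$w=\int_0^\infty\wt h(x+u)\psi\,du=\chi(0;x)$. Since $\wt\tau=\tau$, also $w=\wt\chi(0;x)$.

Differentiating (\ref{March}) and integrating by parts, we find
\[
\chi_x=-p\,\wt h(x+\cdot)+\wt H(\psi_x-\psi_u),\qquad \psi_x-\psi_u=H\chi_x .
\]
This is the system for $(\wt\psi,\wt\chi)$ multiplied by $-p$. By uniqueness,
\begin{equation}\label{ZS}
\chi_x=-p\,\wt\psi,\qquad \psi_u=\psi_x+p\,\wt\chi .
\end{equation}
At $u=0$, these equations and their tilde versions give
\begin{equation}\label{bv}
w'=-pq,\qquad \psi_u=p'+pw,\qquad \psi_{uu}=(p'+pw)'+p\,\wt\chi_u,\qquad
\chi_u+\wt\chi_u=w^2-pq .
\end{equation}
For the last identity, note that both sides vanish as $x\to\infty$ and have the same
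$x$-derivative, $-p(q'+qw)-q(p'+pw)$.

We now use (\ref{hode}). The operator
\[
\cL=\partial_u(x+2u)\partial_u-2\bt\,\partial_u+\al-(x+2u)/4
\]
maps $h(x+u+v)$ to $(u-v)\cdot(h''-h/4)(x+u+v)$, which is antisymmetric in $u$ and $v$.
Integrate this in both variables against the measure $\chi(u)du$ plus a unit mass at $0$.
Likewise, integrate its tilde version against $\psi(u)du$ in both variables. By
(\ref{March}), we get
\[
(\cL\psi)(0)+\int_0^\infty\chi\,\cL\psi\,du=0,\qquad \int_0^\infty\psi\,\wt\cL\chi\,du=0 .
\]
But $\chi\cL\psi-\psi\wt\cL\chi$ is the $u$-derivative of
$(x+2u)(\chi\psi_u-\psi\chi_u)-2\bt\psi\chi$. Subtracting, we obtain at $u=0$
\[
x(\psi_{uu}-p/4)+(2-2\bt)\psi_u+\al p=x(w\psi_u-p\chi_u)-2\bt pw .
\]
By (\ref{bv}) and $\si'=xw'+w$, this reduces to
$xp''+(2-2\bt)p'=(x/4-\al-2\si')p$. The function $q$ satisfies the same equation with
$-\bt$ in place of $\bt$. For $P=x^{1-2\bt}p$ and $Q=x^{1+2\bt}q$, the two equations read
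\begin{equation}\label{PQ}
xP''+2\bt P'=(x/4-\al-2\si')P,\qquad xQ''-2\bt Q'=(x/4-\al-2\si')Q .
\end{equation}
Moreover, $PQ=-x^2w'=\si-x\si'$, so that $(PQ)'=-x\si''$. Then (\ref{PQ}) gives
$(P'Q-PQ')'=2\bt\si''$ and $(P'Q')'=(PQ)'/4+(\al+2\si')\si''$. Integrating from $+\infty$,
\[
P'Q-PQ'=2\bt\si',\qquad 4P'Q'=PQ+4\si'(\si'+\al).
\]
Substitute these into the identity $((PQ)')^2=(P'Q-PQ')^2+4PQP'Q'$:
\[
(x\si'')^2=4\bt^2(\si')^2+(\si-x\si')\big(\si-x\si'+4\si'(\si'+\al)\big).
\]
This is (\ref{PV}), and (iii) is proved.

\subsection{Absence of positive zeros}
If $\al\in\mathbb R$ and $\bt\in i\mathbb R$, then $b=\bar a$, and $g$ is positive for $t>0$. Given
$0<x<x'$, take $t=x/(2n)$ and $n'=\lfloor nx'/x\rfloor$. By (\ref{mono}),
$0<D_n(g)\le D_{n'}(g)$. Letting $n\to\infty$ in Proposition \ref{prop:away}, we get
$0\le\tau(x)\le\tau(x')$. By (i), $\tau(x)\ne0$ for small $x$, and (iv) follows.

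\section{Asymptotics for Toeplitz determinants with general $V$}\label{sec:final}
Let $t\in s_\de$, $|t|<1$, and put
\[
N=\min(n,1/|t|),\qquad \ga_*=\Re(ab).
\]
By Theorem \ref{thm3} (i),
\begin{equation}\label{size}
cN^{\ga_*}\le|E(g)\tau(x)|\le CN^{\ga_*},
\end{equation}
where only the lower bound requires $x$ to stay away from the zeros of $\tau$. Next, uniformly
in $t$ as $n\to\infty$,
\begin{equation}\label{pure}
D_n(g)=E(g)\tau(x)+o(N^{\ga_*}).
\end{equation}
Indeed, for $|x|\ge\ep$ this follows from Proposition \ref{prop:away}. For $|x|\le\ep$ we have
$N=n$, and both $D_n(g)$ and $E(g)\tau(x)$ equal $\cG n^{ab}(1+o(1)+\bigO(\omega(x)))$, by
Proposition \ref{prop:near} and Theorem \ref{thm3} (i), with constants independent of the
small number $\ep$. Let first $n\to\infty$ and then $\ep\to0$.

It remains to restore $V$. We may assume $V_0=0$. For $\rho>1$ and $K>0$, let $\cV(\rho,K)$ be
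the set of all $V$ with $V_0=0$ and $|V_k|\le K\rho^{-|k|}$. Call a real number $\ga$
\emph{admissible} if for all $\de,\rho,K$ there are positive $C,t_0,n_0$ such that
\[
|D_n(ge^V)|\le CN^\ga\qquad\text{for }V\in\cV(\rho,K),\quad t\in s_\de,\quad |t|<t_0,\quad n\ge n_0 .
\]

\begin{lemma}\label{lem:crude}
An admissible number exists.
\end{lemma}

\begin{proof}
The function $W=\ln|ge^V|$ has mean zero, and
$|W_k|\le(|a|+|b|)e^{-k\Re t}/(2k)+K\rho^{-k}$ for $k\ge1$. With $\ga_0=(|a|+|b|)^2$,
inequality (\ref{mono}) gives, for each fixed $r\ge1$,
\begin{equation}\label{crude}
D_n(|ge^V|^r)\le C|t|^{-r^2\ga_0}.
\end{equation}
Since $|D_n(F)|\le D_n(|F|)$ by (\ref{Heine}), this settles the range $|t|\ge1/n$.

Let $|t|<1/n$. Choose $r,r'>1$ with $1/r+1/r'=1$ and $2r'\Re\al>-1$, and put
$J(z)=|g(z;t)/g(z;1/n)|^{r'}$. Apply H\"older's inequality in (\ref{Heine}), then
(\ref{crude}) at $t=1/n$, and then Hadamard's inequality for positive definite matrices:
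\[
|D_n(ge^V)|\le Cn^{r\ga_0}D_n(J)^{1/r'}\le Cn^{r\ga_0}(J_0)^{n/r'}.
\]
For $2/n\le|\theta|\le\pi$, the $t$-derivative of $\ln g(e^{i\theta};t)$ is $\bigO(1/|\theta|)$ on the
segment from $t$ to $1/n$. So $J\le1+C_0/(n|\theta|)$ there, with $C_0$ depending only on
$a,b,r'$. For $|\theta|\le2/n$, we use that $|g(e^{i\theta};t)|$ is comparable to
$(|t|+|\theta|)^{2\Re\al}$. It follows that $J\le C(n|t|+n|\theta|)^{2r'\Re\al}$, whose integral
over this arc is $\bigO(1/n)$. Thus $J_0\le1+(C_0\ln n+C)/n$ and $(J_0)^n\le Cn^{C_0}$. The
number $r\ga_0+C_0$ does not depend on $\de,\rho,K$, and it is admissible.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $\ga$ be admissible. Then for all $\de,\rho,K$, uniformly for $V\in\cV(\rho,K)$, small
$t\in s_\de$, and large $n$,
\begin{equation}\label{sep}
D_n(ge^V)=\frac{E(ge^V)}{E(g)}\Big(D_n(g)+\bigO(N^\ga/n)\Big).
\end{equation}
Moreover, $\max(\ga-1,\ga_*)$ is admissible.
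\end{lemma}

\begin{proof}
We show that the right-hand side of (\ref{diffid}) is $\bigO(N^\ga)$. Let $\rho_1=\rho^{1/4}$.
For $k,l\ne0$ and complex $s_1,s_2$ of modulus at most $1$, the function
\[
sV+s_1\rho_1^{-|k|}z^k+s_2\rho_1^{-|l|}z^l
\]
belongs to $\cV(\rho_1,K+2)$, so the corresponding determinant is $\bigO(N^\ga)$. Cauchy's
estimate for its derivatives at $s_1=s_2=0$ gives
\[
|\langle S_k\rangle|\le C\rho_1^{|k|}N^\ga,\qquad
|\langle S_kS_l\rangle|\le C\rho_1^{|k|+|l|}N^\ga ,
\]
with $C$ independent of $k$ and $l$. For $|t|<\ln\rho_1$, the function (\ref{U}) is uniformly
bounded on the circles $|z|=\rho_1^{\pm2}$ and analytic between them, so
$|U_k|\le C\rho_1^{-2|k|}$. Hence both sums in (\ref{diffid}) are $\bigO(N^\ga)$.

The determinant $D_n(F_s)$ is analytic in $t$. A disc of radius $c|t|$ around $t$ lies in
$s_{\de/2}$, and $N$ varies on it by a bounded factor. Cauchy's estimate gives
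$\partial_tD_n(F_s)=\bigO(N^\ga/|t|)$. Since $\mu=\frac12(X(e^t)-X(e^{-t}))=\bigO(t)$, the
remaining term of (\ref{diffid}) is $\bigO(N^\ga)$ too.

The ratio
\[
E(F_s)/E(g)=\exp\sum_{k\ge1}\big(s^2kV_kV_{-k}-se^{-kt}(aV_{-k}+bV_k)\big)
\]
and its inverse are uniformly bounded. Integrating (\ref{diffid}) over $0\le s\le1$ therefore
gives (\ref{sep}). The last claim follows because $D_n(g)=\bigO(N^{\ga_*})$, by (\ref{size}) and
(\ref{pure}), and $1\le N\le n$.
\end{proof}

Starting from Lemma \ref{lem:crude} and applying Lemma \ref{lem:boot} finitely many times, we
find that $\ga_*$ is admissible. So (\ref{sep}) holds with $\ga=\ga_*$, and by (\ref{pure}),
\[
D_n(ge^V)=\frac{E(ge^V)}{E(g)}\Big(E(g)\tau(x)+o(N^{\ga_*})\Big)
\]
uniformly for $t\in s_\de$, $|t|<t_0$. If $x$ stays away from the zeros of $\tau$, which are the
poles of $\si$, the lower bound in (\ref{size}) turns this into (\ref{main2}). Together with
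Theorem \ref{thm3} (i)--(iii), this proves Theorem \ref{thm2}. For real $\al$ and imaginary
$\bt$, none of the finitely many zeros in $s_\de$ lies on $(0,+\infty)$, by Theorem
\ref{thm3} (iv), and Theorem \ref{thm1} follows. \qed

\end{document}
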